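# Largest shadow and photon sphere of a charged Gauss–Bonnet-AdS black hole surrounded by matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the shadow of a four-dimensional charged Gauss–Bonnet-AdS black hole surrounded by arbitrary static, spherical, neutral matter that obeys the weak energy condition. The shadow never exceeds that of an explicit Reissner–Nordström comparison metric. This bound extends to every dimension and to a class of Lovelock theories of arbitrary order. Unlike in Einstein gravity, however, the matter-free solution is not the largest black hole of its mass and charge. At every positive coupling $\alpha$, a light layer obeying the dominant energy condition enlarges the shadow of any non-extremal black hole, and positive radial pressure is necessary for this. We find the exact supremum of the photon sphere radius at every coupling. We also prove that the maximal enlargement of the shadow is of order $\alpha^{3/2}$, and we compute its sharp coefficient. In the absence of matter, we settle the direction in which each parameter changes the shadow. In particular, the coupling can shrink the shadow in AdS as well as enlarge it.

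## 1. Introduction

Horizon-scale imaging [1] has made the shadow of a black hole (BH) a way of testing gravity. A standard alternative to Einstein's theory is Gauss–Bonnet (GB) gravity, the quadratic member of the Lovelock family [2]. Glavan and Lin [3] proposed a four-dimensional limit of it, whose spherical solutions also arise in scalar-tensor formulations [4]. Fernandes [5] obtained the charged AdS solution.

The shadows of these solutions were studied in [6, 7]. Zahid, Khan and Ren [8] plotted the charged case for selected parameters. They found that the charge $Q$ and the AdS radius $l$ reduce the shadow radius $R_{sh}$, and that $\alpha$ enlarges it in AdS. These works concern the electrovacuum, in which the Maxwell field is the only matter.

For general matter, most results concern Einstein gravity. Hod [9] bounded the innermost photon sphere by $3M$, and Lü and Lyu [10] conjectured that the Schwarzschild BH is the largest of its mass. Yang and Lü [11] bounded the outermost photon sphere under the null energy condition. They also proved $R_{sh}\le3\sqrt3M$ under the weak energy condition (WEC) together with the strong one. Fu and Song [12] extended that shadow bound to higher dimensions under the same two conditions. Lower bounds under the WEC appear in [12, 13], and bounds for deformed Schwarzschild metrics in [14].

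In asymptotically flat GB gravity, Gallo and Villanueva [15] bounded the innermost photon sphere by its vacuum value, assuming the dominant energy condition and a non-positive trace (see also [16]). Ma and Lü [17] checked the inequalities of [10] for the electrovacuum in $d\ge5$, partly by plots. A local bound on the instability of photon orbits was given in [18]. We know of no sharp upper bound on the shadow, or on the outermost photon sphere, of a GB BH with general matter.

Let $R_0(M)$ be the electrovacuum shadow radius and $M_H$ the mass inside the horizon. For WEC matter we prove
$$R_0(M_H)\le R_{sh}<R_E\le\frac{3\sqrt3\,M}{\sqrt{1-4\alpha/l^2}},$$
where $R_E$ is a Reissner–Nordström value. We show that $R_E$ cannot be replaced by $R_0(M)$, and we find the optimal correction at small coupling. For $Q=0$ and $l=\infty$ it reads
$$\sup R_{sh}=3\sqrt3M-\frac{2\sqrt3}{9}\frac{\alpha}{M}+\frac{8\sqrt2}{27}\left(\sqrt{3-\frac{2M_H}{M}}-1\right)\frac{\alpha^{3/2}}{M^2}+O(\alpha^2).\tag{1}$$
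For the photon sphere we obtain the optimal bound without any expansion.

Section 2 sets up the field and geodesic equations. Section 3 treats the electrovacuum shadow, the general bound and the role of radial pressure. Section 4 contains the two optimal bounds, and Section 5 concludes.

## 2. Gauss–Bonnet-AdS black hole with matter

In $d=n+2\ge4$ dimensions, write
$$dS^2=-N^2\chi\,dt^2+\frac{dr^2}{\chi}+r^2d\Omega_n^2,\qquad \chi=1-r^2\psi .$$
Besides the Maxwell field we allow neutral matter with density $\rho$, radial pressure $p$ and tangential pressure $p_T$. A factor $16\pi/n$ is absorbed in each. The static Lovelock equations [15, 19] are
$$h(\psi)=\frac{2m}{r^{n+1}}-\frac{Q^2}{r^{2n}},\qquad 2m'=r^n\rho,\qquad \frac{N'}{N}=\frac{r(\rho+p)}{2\chi S},\tag{2}$$
$$p'=-(\rho+p)\big(\ln (N\sqrt\chi)\big)'+\frac nr(p_T-p).\tag{3}$$
Here $h$ is the polynomial defining the theory and $S=h'(\psi)$. For $n=2$ these are the equations used for four-dimensional GB gravity with matter [20].

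We assume that there is a vacuum of radius $L\le\infty$ such that
$$h(-L^{-2})=0,\qquad h'(\psi)\ge s:=h'(-L^{-2})>0\quad\text{for }\psi\ge-L^{-2}.\tag{4}$$
This covers every asymptotically flat Einstein–Lovelock theory with non-negative couplings. It also covers GB gravity with $0<\alpha<l^2/4$ and $l\le\infty$, for which
$$h=\frac1{l^2}+\psi+\alpha\psi^2,\qquad s=\sqrt{1-\frac{4\alpha}{l^2}},\qquad \frac1{L^2}=\frac{1-s}{2\alpha}.\tag{5}$$

By a BH we mean a solution on $[r_H,\infty)$ with the following properties.

- The function $\chi$ is continuous, vanishes at $r_H>0$, and is positive for $r>r_H$.
- The functions $m$, $p$ and $N>0$ are locally Lipschitz, so $\rho$ and $p_T$ may jump.
- At infinity $N\to1$, $m\to M$, and $\rho,p=O(r^{-n-1-\delta})$ for some $\delta>0$.
- The WEC holds: $\rho\ge0$, $\rho+p\ge0$ and $\rho+p_T\ge0$.

By (2), $r^{n+1}h(\psi)$ is non-decreasing. It is positive at the horizon, where $\psi=r_H^{-2}$. Hence
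$$\varphi:=\psi+L^{-2}>0,\qquad S\ge s,\qquad N'\ge0,\qquad M_H:=m(r_H)\le m\le M .$$
At infinity, $\varphi=O(r^{-n-1})$ and $1-N=O(r^{1-n-\delta})$.

Sections 2.1 and 3.2 apply to any $n$ and any $h$ obeying (4). Elsewhere $n=2$ and $h$ is given by (5), so that
$$S=s+2\alpha\varphi,\qquad s\varphi+\alpha\varphi^2=g:=\frac{2m}{r^3}-\frac{Q^2}{r^4},\qquad S^2=s^2+4\alpha g.\tag{6}$$

### 2.1 Geodesic equations

A light ray of unit energy and impact parameter $b$ obeys
$$N^2\dot r^2=1-b^2U,\qquad U=\frac{N^2\chi}{r^2}.$$
Photon spheres are therefore the exterior zeros of $K:=-r^{n+2}SU'/N$. Eliminating $\psi'$ and $N'$ by (2) gives
$$K=2Nr^{n-1}S-B,\qquad B=N\Big[2(n+1)m+r^{n+1}p-\frac{2nQ^2}{r^{n-1}}\Big].\tag{7}$$
Now differentiate $B$, using (3) and
$$r^n(\rho+p)\big[1-r\big(\ln (N\sqrt\chi)\big)'\big]=KN'/N^2 .$$
The result is
$$B'=2r^{n-1}S\,N'+N\Big[n r^n(\rho+p_T)+\frac{2n(n-1)Q^2}{r^n}\Big]\ge0.\tag{8}$$
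Up to normalization, $B/N$ is the Lovelock analogue of the mass function of Yang and Lü [11].

At the horizon $U'\ge0$, so $K(r_H)\le0$ and $B(r_H)>0$. Consequently
$$B>0\quad\text{on }[r_H,\infty).\tag{9}$$

### 2.2 Photon sphere without matter

A subscript $\mu$ denotes the electrovacuum with $m\equiv\mu$ and $N\equiv1$. On these functions, the subscript $H$ stands for $\mu=M_H$. In particular,
$$K_\mu=2rS_\mu-6\mu+\frac{4Q^2}{r}.$$
The outer horizon $r_+$ satisfies $2\mu=r_++(\alpha+Q^2)/r_++r_+^3/l^2$. Thus
$$\alpha+Q^2\le\mu^2,\qquad r_+<2\mu.\tag{10}$$

By (9), $3\mu r>2Q^2$ for $r\ge r_+$. There $K_\mu$ has the sign of the quartic found in [8],
$$P=s^2r^4+4\alpha(2\mu r-Q^2)-(3\mu r-2Q^2)^2 .$$
If $Q\neq0$, Descartes' rule allows at most three positive roots. Two lie in $(0,r_+]$, because $P(0)<0<P(2Q^2/3\mu)$ and $P(r_+)\le0$. If $Q=0$, there are at most two positive roots, and one lies in $(0,r_+]$.

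Since $U_\mu$ rises from zero and eventually decreases, it has exactly one exterior critical point $r_0(\mu)$, a non-degenerate maximum. By (10), $P(2\mu)\le-4\mu^2(\mu^2-Q^2)\le0$, so $r_0\ge2\mu$.

For $r\ge r_0(\mu)$ it follows that
$$r^2S_\mu\ge3\mu r-2Q^2>4\alpha+2Q^2.\tag{11}$$
Also $rS_\mu'=-4\alpha(3\mu r-2Q^2)/(r^4S_\mu)\ge-4\alpha/r^2$, with equality at $r_0$. Hence, in the same range,
$$K_\mu'>0,\qquad (rS_\mu)'>0,\qquad \partial_\mu K_\mu=\frac{8\alpha}{r^2S_\mu}-6<0.\tag{12}$$
In particular, $r_0$ increases strictly with $\mu$.

Finally, $U_\mu>L^{-2}$ in this range, which means $\varphi_\mu<r^{-2}$. With (10) this gives
$$\chi_\mu'=\frac{2r}{L^2}+\frac{2(\mu r-Q^2-\alpha r^4\varphi_\mu^2)}{r^3S_\mu}>0\qquad(r\ge r_0).\tag{13}$$

## 3. Black hole shadow

An incoming ray is captured when $b^2\max U<1$. If $\theta$ is the angle in its orbital plane, its celestial radius is $\lim_{r\to\infty}r^2|d\theta/dr|=b/\sqrt{1-b^2/L^2}$. The shadow radius is therefore given by
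$$R_{sh}^{-2}=\max_{r>r_H}V,\qquad V:=U-L^{-2}.\tag{14}$$
Without matter this is the radius used in [8], and we denote it by $R_0(M)$.

### 3.1 Dependence on the parameters

We first treat the whole electrovacuum family. The expression $R_0^{-2}=r_0^{-2}-\varphi_M(r_0)$ is stationary in $r_0$. So $R_0$ varies in the same direction as $\varphi$ does at fixed $r$. By (6),
$$S\,d\varphi=dg-\varphi\,ds-\varphi^2d\alpha .$$
This fixes the signs for $M$, $Q^2$ and $l$. For the coupling it gives
$$S\,\partial_\alpha\varphi=\varphi\Big(\frac{2}{l^2s}-\varphi\Big)=\frac{\varphi\,(1-sS)}{2\alpha s}.\tag{15}$$

At $r_0\ge2M$ we have $s\varphi<g\le1/(4M^2)$. Thus (15) is positive when $l^2\le8M^2$.

Next let $27M^2\le l^2<\infty$. At $r_0$ we have $r^2S=3Mr-2Q^2$, so $g\ge2S/(3r^2)\ge2S^3/(27M^2)$. By (6),
$$S^2-s^2-2(1-s^2)S^3\ge0 .$$
Since $1-s^2\le4/27$, the left side increases with $S$ on $[0,1/s]$. At $S=1/s$ it equals $(1-s^2)(s+s^3-2)/s^3<0$. Hence $sS>1$. For $l=\infty$ this inequality is immediate.

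**Result 1.** *The radius $R_0$ increases strictly with $M$ and decreases strictly with $|Q|$ and $l$. The sign of $\partial_\alpha R_0$ is that of $1-sS_M(r_0)$. For every admissible charge and coupling, it is positive if $l\le2\sqrt2M$ and negative if $l\ge3\sqrt3M$.*

The constant $3\sqrt3$ is optimal, since $\varphi_M(r_0)\to2/(27M^2)$ when $Q=0$ and $\alpha\to0$. The enlargement with $\alpha$ seen in [8] thus requires a small AdS radius.

### 3.2 Upper bound for arbitrary matter

We now allow any $n$ and $h$. The comparison will be made at equal values of the radial affine parameter
$$\lambda=r+\int_r^\infty(1-N)\,dr\ \ge r,\qquad d\lambda=N\,dr .$$
Introduce the Reissner–Nordström functions
$$V_E(\lambda)=\frac1{\lambda^2}-\frac{2M}{s\lambda^{n+1}}+\frac{Q^2}{s\lambda^{2n}},\qquad K_E=-\lambda^{n+2}V_E'=2\lambda^{n-1}-\frac{2(n+1)M}{s}+\frac{2nQ^2}{s\lambda^{n-1}} .$$

Put $\tilde K=2sNr^{n-1}-B$. By (8), together with $S\ge s$ and $r\le\lambda$,
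$$\frac{d\tilde K}{d\lambda}\le-2(S-s)r^{n-1}\frac{dN}{d\lambda}+2s(n-1)r^{n-2}-\frac{2n(n-1)Q^2}{r^n}\le sK_E'(\lambda).\tag{16}$$
The decay assumptions give $\tilde K-sK_E\to0$ at infinity, so $\tilde K\ge sK_E$. Using (9),
$$\frac KS=2Nr^{n-1}-\frac BS\ \ge\ \frac{\tilde K}{s}\ \ge\ K_E(\lambda).\tag{17}$$

Because $K(r_H)\le0$, the function $K_E$ has a largest zero $r_E\ge\lambda(r_H)$. By (17), every photon sphere has $r\le\lambda\le r_E$. For $\lambda\ge r_E$,
$$-\frac{dV}{d\lambda}=\frac{K}{r^{n+2}S}\ge\frac{K_E}{\lambda^{n+2}}=-V_E'.\tag{18}$$
Both potentials vanish at infinity. Therefore $\max V\ge V_E(r_E)=:R_E^{-2}>0$.

**Result 2.** *In every dimension and every theory obeying (4), all photon spheres of a WEC BH have radius at most $r_E$, and $R_{sh}\le R_E$.*

In GB gravity $S>s$, so the inequalities are strict. For $n=2$,
$$r_E=\frac{3M+\sqrt{9M^2-8sQ^2}}{2s},\qquad R_E^{-2}\ge V_E(3M/s)\ge\frac{s^2}{27M^2}.$$
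In the other direction, $N\le1$ and $m\ge M_H$ give $U\le U_H$, and hence $R_{sh}\ge R_0(M_H)$. This last argument is the one used for Einstein gravity in [12, 13].

### 3.3 Effect of the radial pressure

We next ask whether $R_E$ can be replaced by $R_0(M)$. In this subsection $r_0=r_0(M)$.

Suppose first that $p\le0$ for $r\ge r_0$. There (7) gives
$$-(\ln U)'=\frac{K_\mu-r^3p}{r^2S_\mu\chi_\mu}\ge-\partial_r\ln U_\mu\qquad\text{at }\mu=m(r).$$
By (12) and (13), $\partial_\mu\ln U_\mu=-2/(rS_\mu\chi_\mu)$ increases with $r$ for all $\mu\in[M_H,M]$. Hence $-(\ln U)'\ge-(\ln U_M)'$. Since $U/U_M\to1$ at infinity, $U(r_0)\ge U_M(r_0)$.

Now allow positive pressure, and let the electrovacuum of mass $M$ be non-extremal. Put
$$c=-\frac{rS_M'}{S_M}\Big|_{r_0}=\frac{4\alpha}{r_0^2S_M(r_0)}\in(0,1),\qquad\beta=3-\frac c2,\qquad y=r-r_0 .$$
Choose a small width $a$, and then a much smaller amplitude $\epsilon$. Place the following matter in $|y|<a$:
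$$p=\epsilon(a-|y|),\qquad \rho=\begin{cases}\epsilon r_0/\beta,&0<y<a,\\ 2\epsilon r_0,&-a<y<0.\end{cases}$$
Integrate (2) inward from total mass $M$, and define $p_T$ by (3). This is an exact solution. Inside the layer it is an electrovacuum BH of mass $M-O(\epsilon)$ with constant $N$.

In the layer, $r\big(\ln (N\sqrt\chi)\big)'=1+O(a+\epsilon)$. Up to errors $O(a+\epsilon)$, Eq. (3) then gives $p_T/\rho=-1+c/4$ for $y>0$ and $p_T/\rho=3/4$ for $y<0$. Also $p/\rho=O(a)$. So the dominant energy condition holds.

To first order in $\epsilon$, Eq. (2) yields
$$U(r_0)-U_M(r_0)=\int_{r_0}^{r_0+a}\Big[\frac{r^2\rho}{r_0^3S_M(r_0)}-\frac{U_M(r_0)(\rho+p)}{rU_MS_M}\Big]dr+O(\epsilon^2).$$
The integrand equals $[(3-c)\rho y/r_0-p]/(r_0S_M(r_0))+O(\epsilon a^2)$. Thus
$$U(r_0)-U_M(r_0)=-\frac{c\,\epsilon a^2}{4\beta r_0S_M(r_0)}+O(\epsilon a^3+\epsilon^2)<0 .$$

For small $\epsilon$, the potential $U$ increases below the layer and decreases above it. In the layer $(U-U_M)'=O(\epsilon)$, and the maximum of $U_M$ is non-degenerate. Hence $\max U=U(r_0)+O(\epsilon^2)<\max U_M$.

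**Result 3.** *If $p\le0$ outside $r_0(M)$, then $R_{sh}\le R_0(M)$. Without this hypothesis the bound fails at every $\alpha>0$. For each non-extremal electrovacuum BH, there is a BH of the same mass and charge that obeys the dominant energy condition and has a strictly larger shadow.*

## 4. Largest photon sphere and largest shadow

Fix $M>M_H$, $Q$ and $l$, and let $\mathcal C$ be the class of all WEC BHs with these data. Fixing $M_H$ is equivalent to fixing the horizon radius.

### 4.1 Photon sphere at finite coupling

Define
$$v=\sqrt\chi,\qquad \xi=\frac{K}{2\sqrt U},\qquad x=\xi+4\alpha v .$$
Then $S=1+2\alpha(1-v^2)/r^2$, and
$$(\ln U)'=-\frac{2\xi}{r^3Sv},\qquad r^3p=K_{m(r)}(r)-\frac{2v\xi}{r}.\tag{19}$$
Equations (7) and (8) give
$$\xi'=\frac rv\Big[(rS)'-\frac{2Q^2}{r^2}-r^2(\rho+p_T)\Big]+\frac{\xi^2}{r^3Sv}.\tag{20}$$
Since $(rS)'=2-S-4\alpha vv'/r$, the derivative $v'$ cancels from the equation for $x$:
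$$x'=\Phi(r,x,v)-\frac{r^3(\rho+p_T)}{v},\qquad \Phi=\frac rv\Big(2-S-\frac{2Q^2}{r^2}\Big)+\frac{(x-4\alpha v)^2}{r^3Sv}.\tag{21}$$

Let $r_*$ be the largest zero of $x_M-4\alpha v_H$. Explicitly, it is the largest root of
$$r^2S_M-3Mr+2Q^2=4\alpha\sqrt{\chi_M}\,\big(\sqrt{\chi_H}-\sqrt{\chi_M}\big).\tag{22}$$
The left side vanishes at $r_0(M)$ and grows without bound. The right side is positive and at most $2\alpha(\chi_H-\chi_M)$, which tends to zero. So $r_*$ exists and exceeds $r_0(M)$.

**Upper bound.** Let $r_{ph}$ be the outermost photon sphere of a BH in $\mathcal C$. We may assume $r_{ph}>r_0(M)$. For $r\ge r_{ph}$ we have $\xi\ge0$ and $v_M\le v\le v_H$. With $\tau=v\xi/(r^2S)$, differentiation at fixed $r$ and $x$ gives
$$-\frac{v^2}{r}\,\partial_v\Phi=S-\frac{2Q^2}{r^2}-\frac{4\alpha}{r^2}(1-\tau)^2+\frac{\xi^2}{r^4S},\qquad \partial_v\big[r^2S(1-\tau)\big]=-\xi .$$

At the actual value of $v$, we have $r^2S(1-\tau)=rB/(2N)>0$. As $v$ is lowered to $v_M$, the inequalities $\xi\ge0$, $0\le\tau<1$ and $S\ge S_H$ are therefore preserved. By (11) with $\mu=M_H$, we have $\partial_v\Phi<0$ along the way.

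Hence $x'\le\Phi(r,x,v_M)$, whereas $x_M'=\Phi(r,x_M,v_M)$. Subtracting,
$$(x-x_M)'\le\gamma\,(x-x_M),\qquad\gamma=\frac{x+x_M-8\alpha v_M}{r^3S_Mv_M}\ge0 .$$
The formula $v\xi=r^2S-rB/(2N)$ and the decay assumptions give $x-x_M=o(r/v_M)$. In AdS this tends to zero. In the flat case it is $o(r)$, while $r\gamma\to2$.

In both cases the non-increasing function $(x-x_M)e^{-\int\gamma\,dr}$ tends to zero, so $x\ge x_M$. At $r_{ph}$ this gives $x_M\le4\alpha v\le4\alpha v_H$. Therefore $r_{ph}\le r_*$.

**Sharpness.** Choose $r_w>r_*$ so that $\xi_w:=x_M(r_w)-4\alpha v_H(r_w)$ is small and positive, and choose a width $\eta\ll\xi_w$. We prescribe $m$ and $x$ continuously, working inward. Equation (19) then determines $U$ and $p$, and Eq. (3) determines $p_T$. With $N=r\sqrt U/v$, all the field equations hold.

1. For $r\ge r_w$, take the electrovacuum of mass $M$.

2. On $[r_w-\eta,r_w]$, let $m$ run linearly from $M_H$ to $M$, and solve $x'=\Phi$. Then $p_T=-\rho$, as for a domain wall. The density is of order $1/\eta$ while $p$ stays bounded, so the WEC holds. Since $x$ changes by $O(\eta)$, the function $\xi$ stays positive and ends at $\xi_w+O(\eta)$.

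3. Continue with $m=M_H$ and $x'=\Phi$, so that $\rho=p_T=0$. Equation (20) becomes
$$\xi'=\frac{rK_\mu'}{2v}+\frac{\xi^2}{r^3Sv}\tag{23}$$
with $\mu=M_H$. By (12), $K_H$ and $K_H'$ have positive lower bounds near $r_w$. Thus $\xi$ reaches zero at some $r_1=r_w-O(\xi_w)$, and $p>0$ by (19).

4. On $[r_0(M_H),r_1]$, keep $m=M_H$ and $\xi=0$. Here $U$ is constant, $\rho=0$, $r^3p=K_H\ge0$ and $2r^2p_T=K_H'>0$.

5. On $[r_H,r_0(M_H)]$, take the electrovacuum of mass $M_H$ with constant $N$.

This BH belongs to $\mathcal C$. It has a photon sphere at $r_1$, where $U$ attains its global maximum. As $r_w\to r_*$, also $r_1\to r_*$.

**Result 4.** *For every coupling, charge and AdS radius, the supremum of the photon sphere radii in $\mathcal C$ is the largest root $r_*$ of (22). It is strictly larger than the electrovacuum radius $r_0(M)$.*

The vacuum bound of the type proved in [15] therefore fails under the WEC alone, and (22) is its optimal replacement.

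### 4.2 Shadow at small coupling

We now let $\alpha\to0$ with $M$, $M_H$, $Q$ and $l$ fixed, where $M_H$ exceeds the extremal Reissner–Nordström-AdS mass. The answer involves the following quantities, all evaluated at $\alpha=0$:
$$r_c=\frac{3M+\sqrt{9M^2-8Q^2}}2,\qquad \chi_c=1-\frac{2M}{r_c}+\frac{Q^2}{r_c^2}+\frac{r_c^2}{l^2},\qquad R_c^{-2}=\frac{\chi_c}{r_c^2}-\frac1{l^2},$$
$$k=1-\frac{Q^2}{r_c^2},\qquad u_c=\sqrt{1+\frac{2(M-M_H)}{r_c\chi_c}}-1,\qquad \Gamma=\frac{8u_c(2\chi_c)^{3/2}}{3r_c^5\sqrt k}.$$
We shall prove
$$\inf_{\mathcal C}R_{sh}^{-2}=R_0(M)^{-2}-\Gamma\alpha^{3/2}+O(\alpha^2).\tag{24}$$
The matter is not assumed to be weak. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $M$, $M_H$, $Q$ and $l$.

**A configuration attaining (24).** Use the wall of Section 4.1 with $r_w=r_c+y$, where $y>0$ is of order $\sqrt\alpha$, and with $\eta=\alpha^2$. Then $\xi_w$ is of order $\sqrt\alpha$. The lower bounds on $K_H$ and $K_H'$ are uniform in $\alpha$, so the construction applies.

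Equation (23) holds both in step 3 and for the electrovacuum of mass $M$. With $J(r)=r^4-2Q^2r^2$, it gives in either case
$$\frac{d\ln U}{d\xi}=-\frac{2\xi}{J(r)+O(\alpha)},\qquad\frac{dr}{d\xi}=\frac{vr^3}{J(r)}+O(\alpha).$$
Integrate inward from $\xi=\xi_1$ to $\xi=0$. The wall itself contributes only $O(\eta)$, so
$$\ln\frac{\max U}{U_M(r_w)}=\frac{\xi_1^2}{J(r_w)}+\frac{vr^3J'}{3J^3}\Big|_{r_c}\xi_1^3+O(\alpha^2).$$

For the electrovacuum, $v=v_M$ and $\xi_1=J(r_c)\,y/(v_Mr_c^3)+O(\alpha)$. For the wall, $v=v_H$ and $\xi_1$ is smaller by $4\alpha(v_H-v_M)+O(\alpha^2)$. Subtract the two expressions, using $J'(r_c)=4kr_c^3$ and $v_H/v_M=1+u_c+O(\sqrt\alpha)$. This gives
$$\max U-\max U_M=\frac{4u_c}{r_c^5}\Big(\frac{ky^3}3-2\alpha\chi_cy\Big)+O(\alpha^2).$$
At $y=\sqrt{2\alpha\chi_c/k}$, the right side is $-\Gamma\alpha^{3/2}+O(\alpha^2)$.

**Uniform estimates.** It remains to show that no BH in $\mathcal C$ does better. We work on $\lambda\ge r_E=r_c+O(\alpha)$ and set
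$$u=\frac1N-1,\qquad\Delta=\lambda-r=\int_\lambda^\infty u\,d\lambda,\qquad D=V-V_E,$$
$$U_E=V_E+L^{-2},\qquad\varphi_E=\lambda^{-2}-V_E .$$
The functions $u$, $\Delta$ and $D$ are non-negative and non-increasing, the last by (18). Write $\Delta_*$ and $D_*$ for the values at $\lambda=r_E$.

From $2sr>\tilde K\ge sK_E$ we get $\Delta\le3M/s$. Since $r\ge r_H\ge1/C$, it follows that $\lambda/r\le C$. The inequality $N\le1$ gives $V\le r^{-2}-\varphi$. Hence
$$U\le C,\qquad 0<\varphi\le\varphi_E+C\Delta\le C.\tag{25}$$
At $\lambda=r_E$ we have $N^{-2}\le U_H(r_E-\Delta_*)/U_E(r_E)$. Therefore
$$u\le u_c+C(\alpha+\Delta_*)\le C.\tag{26}$$

**A refined comparison.** We now keep the terms discarded in the second inequality of (16). Using $K=\tilde K+4\alpha Nr\varphi$ and $r^{-2}-\lambda^{-2}\ge2\Delta/\lambda^3$, we obtain
$$K\ge sK_E+Y+4\alpha Z,\qquad Y=8Q^2\int_\lambda^\infty\frac{\Delta}{\lambda^3}\,d\lambda,\qquad Z=Nr\varphi+\int_\lambda^\infty r\varphi\,\frac{dN}{d\lambda}\,d\lambda.\tag{27}$$
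Here $0\le Y\le C\Delta$ and $Z\ge0$.

Substitute $r\varphi=1/r+r/L^2-rU/N^2$ and integrate by parts. The terms at infinity vanish because $r(1-N)\to0$. Thus
$$Z=\frac1r-rV-2rUu+\int_\lambda^\infty\Big[(1-N)\frac{d}{d\lambda}\Big(\frac1r+\frac r{L^2}\Big)-u\,\frac{d(rU)}{d\lambda}\Big]d\lambda .$$
We have $dr/d\lambda=1+u\le C$, $dU/d\lambda\le0$ and $1-N\le u$. The integral is therefore at least $-C\Delta$, and
$$Z\ge\lambda\varphi_E-2\lambda U_Eu-C(\lambda D+\Delta).\tag{28}$$

Insert (27) into $-dV/d\lambda=K/(r^4S)$. For the term $sK_E$, use (25) together with
$$\frac sS\ge1-\frac{2\alpha\varphi}s,\qquad \frac1{r^4}\ge\frac1{\lambda^4}+\frac{4\Delta}{\lambda^5}.$$
For the non-negative term $Y+4\alpha Z$, use $1/(r^4S)\ge(1-C\alpha)/\lambda^4$ and then (28). Since $\varphi_E'=(K_E-2\lambda)/\lambda^4$, the result is
$$-\frac{dD}{d\lambda}\ge\frac{4K_E\Delta}{\lambda^5}+\frac Y{\lambda^4}-\alpha(\varphi_E^2)'-\frac{8\alpha U_Eu}{\lambda^3}-\frac{C\alpha(\alpha+D+\Delta)}{\lambda^3}.\tag{29}$$

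**Integration.** By (6), the electrovacuum potential is $V_E+\alpha\varphi_M^2/s$. The maximum of $V_E$ at $r_E$ is non-degenerate, so
$$R_0(M)^{-2}=V_E(r_E)+\alpha\varphi_E(r_E)^2+O(\alpha^2).$$
Since $R_{sh}^{-2}\ge V_E(r_E)+D_*$, it suffices to prove
$$X:=D_*-\alpha\varphi_E(r_E)^2\ge-\Gamma\alpha^{3/2}-C\alpha^2 .$$
We may assume $X<0$, so that $D\le C\alpha$.

Put $y=\lambda-r_E$, integrate (29), and exchange the order of integration in the terms containing $\Delta$. Because $U_E/\lambda^3\le\chi_c/r_c^5+C\alpha$, we find
$$X\ge\int_0^\infty u\,W\,dy-C\alpha^2,\qquad W=\omega(y)-\frac{8\alpha\chi_c}{r_c^5}-C\alpha\big(\alpha+\min(y,1)\big),\tag{30}$$
where
$$\omega(y)=\int_{r_E}^{r_E+y}\Big[\frac{4K_E}{\lambda^5}+\frac{8Q^2}{3\lambda^3}\Big(\frac1{r_E^3}-\frac1{\lambda^3}\Big)\Big]d\lambda .$$
The function $\omega$ is increasing. Since $K_E'(r_E)=2-4Q^2/r_c^2+O(\alpha)$, it satisfies $\omega=4ky^2/r_c^5+O(y^3+\alpha y^2)$.

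For a sufficiently large fixed $A$ and small $\alpha$, we therefore have
$$W\ge\alpha\quad(y\ge A\sqrt\alpha),\qquad W=\frac4{r_c^5}(ky^2-2\alpha\chi_c)+O(\alpha^{3/2})\quad(y\le A\sqrt\alpha).$$
With $X<0$ and $u\le C$, Eq. (30) gives $\alpha\int_{A\sqrt\alpha}^\infty u\,dy\le C\alpha^{3/2}$. Thus $\Delta_*=\int_0^\infty u\,dy\le C\sqrt\alpha$, and (26) improves to $u\le u_c+C\sqrt\alpha$.

Returning to (30) and keeping only the negative part of $W$, we obtain
$$X\ge\frac{4u_c}{r_c^5}\int_0^{\sqrt{2\alpha\chi_c/k}}(ky^2-2\alpha\chi_c)\,dy-C\alpha^2=-\Gamma\alpha^{3/2}-C\alpha^2 .$$
This completes the proof of (24).

**Result 5.** *Among all WEC BHs with given $M$, $M_H$, $Q$ and $l$,*
$$\sup R_{sh}=R_0(M)+\frac{4u_cR_c^3\,(2\alpha\chi_c)^{3/2}}{3r_c^4\sqrt{r_c^2-Q^2}}+O(\alpha^2)\qquad(\alpha\to0).$$
*To this order, the supremum is attained by the configuration of Section 4.1 with its wall at $r_c+\sqrt{2\alpha\chi_c/k}$.*

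For $Q=0$ and $l=\infty$ we have $r_c=3M$, $\chi_c=1/3$ and $\varphi_E(r_c)=2/(27M^2)$, which gives (1).

## 5. Conclusion

We have extended the study of the charged GB-AdS shadow from one family of metrics to all static spherical BHs with neutral WEC matter. Without matter, the trends in $Q$ and $l$ reported in [8] hold for every admissible parameter value, while the trend in $\alpha$ is reversed for $l\ge3\sqrt3M$.

With matter, a Reissner–Nordström bound holds in every theory obeying (4), and it needs neither the strong energy condition nor a trace condition. In four-dimensional GB gravity the electrovacuum casts the largest shadow when the radial pressure is non-positive, but not in general. The optimal photon sphere bound is the root of (22). The optimal shadow bound exceeds the electrovacuum value by a term of order $\alpha^{3/2}$, so it is not analytic in the coupling.

At finite coupling, we have only placed the largest shadow of given mass and charge between $R_0(M)$ and $R_E$, and its exact value remains open. Our examples are specified by their stress tensors. We make no claim about their stability or their origin in a matter Lagrangian.
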